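\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ten{\otimes}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bE{\mathbb{E}}
\newcommand\HH{\mathrm{H}}
\newcommand\RG{\mathbf{R}\Gamma}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\sO{\mathscr{O}}
\newcommand\sE{\mathscr{E}}
\newcommand\sF{\mathscr{F}}
\newcommand\g{\mathfrak{g}}
\newcommand\fp{\mathfrak{p}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Fr{\mathrm{Fr}}
\newcommand\ev{\mathrm{ev}}
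\newcommand\Pic{\mathrm{Pic}}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\et{\acute{\mathrm{e}}\mathrm{t}}
\newcommand\cris{\mathrm{cris}}
\newcommand\Ainf{A_{\mathrm{inf}}}

\begin{document}
\title{Monodromy of crystals and the pro-$p$-unipotent fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{Pri}, Pridham described the Galois action on the pro-$l$-unipotent fundamental group of a smooth variety at primes of potentially good reduction. At primes above $l$, the description rests on a comparison theorem (ibid.\ Corollaries 3.3 and 3.4). Let $K/\Q_p$ be finite, with ring of integers $V$, residue field $k$ and maximal unramified subfield $K_0$. Let $X/V$ be connected, smooth and proper, $D$ a relative divisor with simple normal crossings, $X^o=X-D$ and $x\in X^o(V)$. The theorem gives a Galois and Frobenius equivariant isomorphism of Lie algebras
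$$
\cL(\pi_1^{\et}(X^o_{\bar K},\bar x_\eta),\Q_p)\ten_{\Q_p}B_{\cris}\cong \cL(\pi_1^{\cris}(X^o_k,x_s),K_0)\ten_{K_0}B_{\cris}.
$$
In particular, the \'etale Lie algebra is crystalline. The aim of this paper is to prove this directly, in the same generality.

The earlier proofs known to us all start from a theory comparing \'etale and crystalline cohomology. Pridham and Olsson (\cite{Ols}) lift Faltings' isomorphism (\cite{Fal}) to homotopy types. Vologodsky (\cite{Vol}), Hadian (\cite{Had}) and Andreatta--Iovita--Kim (\cite{AIK}) apply relative $p$-adic Hodge theory to universal unipotent objects, with restrictions on the depth or the dimension. D\'eglise and Nizio\l{} (\cite{DN}) extend Beilinson's comparison theorem to mixed motives, and apply it to the motivic fundamental group. The proof below assumes no such comparison, even for $\HH^1$. It also needs no almost purity, homotopy types, universal objects or motives.

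Section \ref{weights} recalls, with proofs, how crystallinity leads to the weight decompositions and presentations of \cite{Pri}. The argument there is Pridham's. Section \ref{crys} sets out the definition of the crystalline fundamental group and its classical relation to connections.

The comparison theorem (Theorem \ref{main}) is proved in Section \ref{periods}, in three steps.
\begin{enumerate}
\item A unipotent crystal becomes constant on the space of valuations of $\overline{K(X)}$. The Galois group of this field acts on the global sections, giving a monodromy homomorphism $\pi_1^{\et}\to\pi_1^{\cris}(B_{\cris})$.
\item A crystal with trivial monodromy has trivial connection. It follows that monodromy is an isomorphism on abelianised Lie algebras, hence surjective on all nilpotent quotients.
\item These quotients have equal dimensions on the two sides, by comparison with the complex numbers.
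\end{enumerate}

Several ideas are borrowed. Periods are obtained by killing cohomology on proper covers in \cite{Bei}, and the vanishing we need is due to Bhatt (\cite{Bha}); we include a short proof. Deninger and Werner (\cite{DW}) define the monodromy of a vector bundle by trivialising it modulo $p^n$ on covers. Evaluating crystals on relative period rings goes back to \cite{Fal}. Proving a period map injective by means of ramified points, and then counting dimensions, follows Fontaine's treatment of abelian varieties (\cite{Fon1}). Parallel transport for unipotent connections, with values in $B_{\mathrm{dR}}$, appears in \cite{Vol}, where the lack of a direct construction is pointed out (\S 1.11 of the arXiv version). Our contribution is a direct construction for loops, and the proof of its non-degeneracy.

\section{Weights on the pro-$l$-unipotent fundamental group}\label{weights}

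The Malcev Lie algebra $\cL(\Pi,\Q_l)$ of a pro-finite group $\Pi$ is universal for continuous homomorphisms $\Pi\to\exp(\g)$, with $\g$ a finite-dimensional nilpotent Lie algebra over $\Q_l$. For a pro-nilpotent Lie algebra $\cL$ with lower central series $\Gamma_*$, put $\cL_m=\cL/\Gamma_{m+1}\cL$. Tensor products, gradings and the word ``crystalline'' always refer to the inverse system $\{\cL_m\}$. The free pro-nilpotent Lie algebra on $H$ is denoted $L(H)$.

In this section, $X$ is a smooth proper variety over a field $K$ of characteristic zero, $D$ has simple normal crossings, $X^o=X-D$ and $x\in X^o(K)$. Write $G=\Gal(\bar K/K)$, $\cL=\cL(\pi_1(X^o_{\bar K},\bar x),\Q_l)$ and $\HH^i=\HH^i(X^o_{\bar K},\Q_l)$.

\begin{definition}
The weight filtration $W_*$ is the smallest increasing filtration of $\cL$, compatible with the bracket, such that $W_{-1}=\cL$ and $W_{-2}$ contains the kernel of $\cL\to\cL(\pi_1(X_{\bar K},\bar x),\Q_l)$.
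\end{definition}

\subsection{Local fields}

Let $K/\Q_p$ be finite. Assume that $(X,D,x)$ has potentially good reduction: over some finite Galois extension $K'$, with residue field $k'$ of order $p^r$, it has a model as in the Introduction. As is implicit in \cite{Pri}, this includes integrality of the basepoint.

\begin{definition}
If $l\ne p$, let $\cC$ be the category of $l$-adic representations of $G$ which are unramified over $K'$. Put $\Lambda=\Q_l$, and let $\omega H$ be $H$ with the geometric Frobenius of $k'$.

If $l=p$, let $\cC$ consist of the representations which are crystalline over $K'$. Put $\Lambda=B_{\cris}^{\phi}$, and let $\omega H$ be $(H\ten B_{\cris})^{\Gal(\bar K/K')}$ with the linear operator $\phi^r$.

In either case, the weights of $H$ are those of this operator on $\omega H$.
\end{definition}

The category $\cC$ is closed under subquotients, duals and tensor products, and $\omega$ is a faithful exact tensor functor on it (see \cite{Fon2} for $l=p$).

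\begin{theorem}\label{wgt}
The filtration $W_*$ on $\cL\ten\Lambda$ is split by a canonical $G$-invariant Lie algebra grading $\cW_*$. Furthermore:
\begin{enumerate}
\item If $\HH^1$ is pure of weight $a>0$, there is a canonical $G$-equivariant surjection $L((\HH^1)^\vee)\ten\Lambda\to\cL\ten\Lambda$ which is the identity on abelianisations.
\item If also $\HH^2$ has weights $\le 2a$, its kernel is generated by the image of the dual cup product $(\HH^2)^\vee\to\bigwedge^2(\HH^1)^\vee$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each $\cL_m$ lies in $\cC$. For $l\neq p$, this is specialisation of the prime-to-$p$ fundamental group (\cite{SGA1} XIII \S 2). For $l=p$, it is Corollary \ref{iscrys}, whose proof does not use this section.

The quotient $\cL/W_{-2}$ is dual to $\HH^1(X_{\bar K},\Q_l)$, so has weight $-1$. For $l\ne p$ this is \cite{Del1}; for $l=p$, combine Theorem \ref{main} with purity of crystalline cohomology (\cite{KM}, \cite{CLS}). By the Gysin sequence, $W_{-2}/\Gamma_2\cL$ has weight $-2$. Now $\Gamma_2\cL/W_{-3}$ is a quotient of $\bigwedge^2\Gr^W_{-1}$, and for $i\ge3$, $\Gr^W_{-i}$ is spanned by the brackets $[\Gr^W_{-j},\Gr^W_{j-i}]$ with $0<j<i$. Hence $\Gr^W_{-i}$ is pure of weight $-i$ for all $i$.

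Generalised eigenspaces therefore give a Lie algebra grading $\cW_*$ of $\omega\cL_m$ which splits $W_*$. It is unchanged on enlarging $K'$. Each summand is the kernel of a rational polynomial in Frobenius, so is stable under $G$, and under $\phi$ when $l=p$. In the latter case, we grade $\cL_m\ten\Lambda=(\omega\cL_m\ten B_{\cris})^\phi$ by the submodules $(\cW_i\ten B_{\cris})^\phi$.

If $\HH^1$ is pure of weight $a$, then $\omega\cL$ is generated in weight $-a$. The grading thus identifies $\omega\cL$ with $\omega\Gr_\Gamma\cL$, and $\cL\ten\Lambda$ with $(\Gr_\Gamma\cL)\ten\Lambda$. This proves (1).

Unipotent lisse sheaves are closed under extensions, so the natural map $\HH^i(\cL)\to\HH^i$ is bijective for $i=1$ and injective for $i=2$. A minimal relation of length $m$ in $\omega\Gr_\Gamma\cL$ gives a non-zero class of weight $ma$ in $\HH^2(\omega\cL)=\omega\HH^2(\cL)\subset\omega\HH^2$. The hypothesis of (2) forces $m=2$, so $\Gr_\Gamma\cL$ is quadratic. Its quadratic relations form the image of $\HH^2(\cL)^\vee\to\bigwedge^2\cL_1$, which is also the image of $(\HH^2)^\vee$.
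\end{proof}

\subsection{Number fields}

\begin{corollary}
Let $K$ be a number field, and $\fp$ a prime of $\bar K$ at which $(X,D,x)$ has potentially good reduction. Then Theorem \ref{wgt} holds for the decomposition group $G_\fp$, and the resulting gradings satisfy $g({}_\fp\cW_*)={}_{g\fp}\cW_*$ for all $g\in G$.
\end{corollary}
\begin{proof}
Passing to the completion at $\fp$ does not change $\cL$. The element $g$ gives an isomorphism between the local data at $\fp$ and at $g\fp$, and the grading is canonical.
\end{proof}

\section{The crystalline fundamental group}\label{crys}

From now on, $K,V,k,X,D,x$ are as in the Introduction, $\varpi$ is a uniformiser of $V$, and $G=\Gal(\bar K/K)$. Let $W=W(k)$, with Frobenius $\sigma$. As $X$ has a section, its fibres are geometrically connected. We give $X$ and its reductions the log structure defined by $D$ (\cite{Kat}). Put $\Pi=\pi_1(X^o_{\bar K},\bar x_\eta)$ and $\cL^{\et}=\cL(\Pi,\Q_p)$.

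\subsection{Unipotent crystals}

\begin{definition}
A unipotent crystal $E$ is a finite iterated extension of copies of the structure sheaf on the log-crystalline site of $X_k/W$. Its fibre at $x_s$ is a free $W$-module $E_x$. Let $\pi_1^{\cris}$ be the group scheme of tensor automorphisms of $E\mapsto E_x\ten K_0$, and $\cL^{\cris}$ its Lie algebra.
\end{definition}

Unipotent crystals up to isogeny are the nilpotent isocrystals, as one sees by scaling extension classes by powers of $p$. This is therefore the group of \cite{Shi} and \cite{Pri}, and $(\cL_1^{\cris})^\vee$ is the log-crystalline cohomology group $\HH^1_{\cris}:=\HH^1_{\cris}(X_k/W)\ten K_0$.

Pullback by the absolute Frobenius $\Fr$ is an auto-equivalence on nilpotent isocrystals (\cite{Shi}). It induces a $\sigma$-linear automorphism $\phi$ of $\cL^{\cris}$: the element $\phi(v)$ acts on $(\Fr^*E)_x=\sigma^*E_x$ by the $\sigma$-conjugate of the matrix by which $v$ acts on $E_x$.

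\subsection{The associated connection}

Fix a power $Q=p^\nu$ of $|k|$ with $\varpi^Q\in pV$. The $Q$th power Frobenius of $X_{V/p}$ then factors through a morphism of log schemes
$$
\rho:X_{V/p}\to X_k
$$
over $k$. It commutes with $\Fr$ and sends $x$ to $x_s$. This way of handling ramification is taken from \cite{BO2}.

\begin{definition}
Given a unipotent crystal $E$, the values of $\rho^*E$ on the thickenings $X_{V/p^n}$ form a vector bundle with logarithmic connection on the $p$-adic completion of $X$. Denote its algebraisation by $(\sE,\nabla)$.
\end{definition}

The following facts are classical, and involve no Galois action.

\begin{lemma}\label{dR}
\begin{enumerate}
\item If $E$ is an extension of $\sO$ by $\sO$ and the connection $\sE_K$ is trivial, then the class of $E$ in $\HH^1_{\cris}$ is zero.
\item For all $m$, $\dim_{K_0}\cL_m^{\cris}=\dim_{\Q_p}\cL^{\et}_m<\infty$.
\end{enumerate}
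\end{lemma}
\begin{proof}
The map $\rho$ is an iterated relative Frobenius over $V/p$, followed by the projection $X_k\ten_kV/p\to X_k$. The relative Frobenius of a log smooth morphism of Cartier type, such as ours, induces an isogeny on crystalline cohomology (\cite{BO2} Theorem 1.3, \cite{HK} Proposition 2.24). Thus $\rho^*$ gives an isomorphism $\HH^1_{\cris}\ten K\cong\HH^1(X_K,\Omega^\bullet(\log D))$, which proves (1).

By the Berthelot--Ogus theorem for fundamental groups (\cite{Shi}), $\pi_1^{\cris}\ten K$ is the Tannaka group of unipotent logarithmic connections on $X_K$. Choose an embedding $\bar K\to\mathbb{C}$. Over $\mathbb{C}$, this group is the Malcev completion of $\pi_1(X^o(\mathbb{C}))$, by the Riemann--Hilbert correspondence (\cite{Del2} \S 10). Since $\Pi$ is the pro-finite completion of the same finitely generated group, (2) follows.
\end{proof}

\section{$p$-adic periods}\label{periods}

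Let $\bar V$ be the ring of integers of $\bar K$. For any ring $S$, put $S^\flat=\varprojlim_{a\mapsto a^p}S/p$. Let $\Ainf=W(\bar V^\flat)$, and let $p^\flat=(p,p^{1/p},\ldots)$, an element of the rank one valuation ring $\bar V^\flat$. Write $A=A_{\cris}$, $A_n=A/p^n$ and $B=B_{\cris}$, and let $\theta:A_n\to\bar V/p^n$ be Fontaine's map. The kernel of $A_n\to\bar V/p$ has divided powers, so $[p^\flat]$ is nilpotent in $A_n$. We will use three standard facts.
\begin{enumerate}
\item[(a)] If $L/K$ is finite, then $B^{\Gal(\bar K/L)}$ is the maximal subfield $L_0$ of $L$ unramified over $\Q_p$ (\cite{Fon2}).
\item[(b)] For a $p$-adic representation $H$ of $G$, we have $\dim_{K_0}(H\ten B)^G\le\dim H$. If equality holds, then $(H\ten B)^G\ten_{K_0}B\to H\ten B$ is bijective (\cite{Fon2}).
\item[(c)] A complete non-archimedean field of characteristic zero is the field of Galois invariants in its completed algebraic closure (\cite{Ax}).
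\end{enumerate}

\subsection{The Riemann--Zariski space}

\begin{definition}
For a subring $R$ of a field $\Phi$, let $Z(\Phi/R)$ be the set of valuation rings of $\Phi$ containing $R$. It is a spectral space, with basic open sets $Z(\Phi/R')$ for $R'$ finitely generated over $R$. Its structure sheaf is given by $\sO(\Omega)=\bigcap_{O\in\Omega}O$ for $\Omega\ne\emptyset$, so the stalk at $O$ is $O$.
\end{definition}

As a ringed space, $Z(\Phi/R)$ is the inverse limit of the proper integral $R$-schemes with function field in $\Phi$; we call these models. Cohomology turns such limits of spectral spaces into direct limits (\cite{SGA4} VI \S 8.7).

\begin{lemma}\label{vanish}
Let $F_0\subset\Phi$ be algebraically closed fields of characteristic zero, with $\Phi/F_0$ of finite transcendence degree. Let $O_0$ be a valuation ring of $F_0$, and $N$ an $O_0/p$-module. Then
$$
N\cong\RG(Z(\Phi/O_0),\sO\ten_{O_0}N).
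$$
\end{lemma}
\begin{proof}
In transcendence degree zero, the space is $\Spec O_0$ and the claim is clear. For an algebraically closed intermediate field $F_1$, consider the restriction map $f:Z(\Phi/O_0)\to Z(F_1/O_0)$. The preimages of the neighbourhoods of a point $O_1$ intersect in $Z(\Phi/O_1)$, so
$$
\mathbf{R}f_*(\sO\ten N)_{O_1}=\RG(Z(\Phi/O_1),\sO\ten_{O_1}(O_1\ten_{O_0}N)).
$$
The lemma for $\Phi/F_1$ thus gives $\mathbf{R}f_*(\sO\ten N)=\sO\ten N$, and the lemma for $F_1/F_0$ gives the result. By induction, we may assume that the transcendence degree is one.

A flat finitely presented relative curve with smooth generic fibre has a semistable modification after an alteration of the base (\cite{Tem} Theorem 1.5). Every alteration of $\Spec O_0$ has a section, so semistable curves $Y$ with smooth generic fibre are cofinal among models. For these, $\HH^0(Y,\sO)=O_0$ and $\HH^1(Y,\sO)$ is free. The cohomology of $\sO_Y\ten N$ is therefore $N$ in degree $0$ and $\HH^1(Y,\sO)\ten N$ in degree $1$. It remains to find another such model $u:Y'\to Y$ for which $u^*$ is divisible by $p$ on $\HH^1(\sO)$.

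By extracting $p$th roots of finitely many functions, choose $Y'$ so that every $p$-torsion line bundle on $Y_{F_0}$ becomes trivial on $Y'_{F_0}$. On the generic Jacobians we then have $u^*=ph$ for some homomorphism $h$. Now $\Pic^0(Y)$ is a semi-abelian scheme with Lie algebra $\HH^1(Y,\sO)$, and likewise for $Y'$ (\cite{BLR} 9.4/1 and 8.4/1). A generic homomorphism of semi-abelian schemes over a normal noetherian domain extends uniquely (\cite{FC} I.2.7), and $O_0$ is a filtered union of such domains. Hence $h$ extends, and $u^*=p\,\mathrm{Lie}(h)$ on $\HH^1(\sO)$.
\end{proof}

\begin{remark}
The argument for curves is that of \cite{Bha} \S 2.1. Allowing an arbitrary valuation ring as base replaces the fibrations by curves used there in higher dimension.
\end{remark}

\subsection{Monodromy of a unipotent crystal}

Let $F$ be the function field of $X$, and $\bar F\supset\bar K$ an algebraic closure. Put
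$$
\cG=\Gal(\bar F/F),\qquad\Delta=\Gal(\bar F/F\bar K),\qquad Z=Z(\bar F/\bar V).
$$
The group $\cG$ acts on $Z$, and properness gives an invariant map $Z\to X$. Call an affine open $U\subset X$ small if it has \'etale coordinates $z_1,\ldots,z_d$ over $V$ in which each component of $D$ meeting $U$ is a coordinate hyperplane.

\begin{definition}
A test ring is a normal domain $S\supset\bar V$ with algebraically closed fraction field, together with a $V$-morphism $\Spec S\to X$ which factors through a small open, but not through $D$. Morphisms are ring homomorphisms over $X$; they may act non-trivially on $\bar V$. Put
$$
A_n(S)=W(S^\flat)\ten_{\Ainf}A_n,\qquad T_n(S)=\Spec A_n(S).
$$
\end{definition}

We need two examples. One is $\sO(\Omega)$, for $\Omega\subset Z$ a non-empty open lying over a small open. The other is $\bar V$ equipped with a point $y\in X^o(\bar K)\subset X(\bar V)$, which we denote $\bar V_y$. Note that $A_n(\bar V_y)=A_n$.

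A test ring is normal and closed under $p$th roots, so the $p$th power map $S/p^{1/p}\to S/p$ is bijective. Hence $p^\flat$ is a non-zero-divisor in $S^\flat$, with $S^\flat/p^\flat=S/p$. It follows that $S^\flat$ is flat over $\bar V^\flat$, and therefore
\begin{equation}\label{flat}
W(S^\flat)/p^n\text{ is flat over }\Ainf/p^n,\qquad W(S^\flat)/(p,[p^\flat])=S/p.
\end{equation}
Divided powers extend along flat maps (\cite{BO1} \S 3), so $T_n(S)$ is a PD-thickening of $\Spec S/p$ over $W/p^n$. It has a Frobenius lift $\phi$. The map $\theta$ extends to a PD-morphism $A_n(S)\to S/p^n$, which sends $[(a,a^{1/p},\ldots)]$ to $a$.

To define a log structure, take local equations $t_i$ for the components of $D$, and systems $t_i^\flat$ of $p$-power roots of their images in $S$. Give $T_n(S)$ the log structure with chart $e_i\mapsto[t_i^\flat]$, and set $\phi(e_i)=pe_i$. Under $\theta$, this becomes the log structure pulled back from $X$. As $t_i\ne0$ in the domain $S$, any other choice is $u_it_i^\flat$ for a unique $u_i\in\varprojlim S^\times$. The units $[u_i]$ identify the two log structures canonically. Thus $T_n(S)$, $\phi$ and $\theta$ are functorial in $S$.

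\begin{definition}
For a unipotent crystal $E$, let $E_n(S)$ be the value on $T_n(S)$ of the pullback of $E$ along
$$
\Spec S/p\to X_{V/p}\xrightarrow{\rho}X_k.
$$
Let $\bE_n$ be the sheaf on $Z$ associated to $\Omega\mapsto E_n(\sO(\Omega))$. Put $M_n(E)=\HH^0(Z,\bE_n)$ and $M(E)=\varprojlim M_n(E)$.
\end{definition}

The functor $E\mapsto\bE_n$ is exact, and $\cG$ acts semilinearly on the $A$-module $M(E)$.

By a place over $y\in X^o(\bar K)$, we mean a place $\tilde y:\bar F\to\bar K\cup\{\infty\}$ which is the identity on $\bar K$ and has centre $y$. The ring $\tilde y^{-1}(\bar V)$ is then a point of $Z$. For its sufficiently small neighbourhoods $\Omega$, the place gives morphisms $\sO(\Omega)\to\bar V_y$, and hence a map
$$
\ev_{\tilde y}:M_n(E)\to E_n(\bar V_y).
$$
This is equivariant for the decomposition group $\cG_{\tilde y}=\{g\in\cG:\tilde yg=g\tilde y\}$.

If $y$ is defined over $L$, then smoothness gives an $L$-valued place of $FL$ centred at $y$. When $\tilde y$ extends such a place, we call it $L$-rational. The image of $\cG_{\tilde y}$ in $G$ then contains $\Gal(\bar K/L)$.

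\begin{lemma}\label{const}
Every map $\ev_{\tilde y}$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $N$ be an $\Ainf$-module killed by a power of $I=(p,[p^\flat])$, and let $\sF(N)$ be the sheaf associated to $\Omega\mapsto W(\sO(\Omega)^\flat)\ten_{\Ainf}N$. By (\ref{flat}), $\sF$ is exact, and $\sF(N)=\sO\ten_{\bar V}N$ when $IN=0$. Filtering by powers of $I$ and applying Lemma \ref{vanish}, we get $N\cong\RG(Z,\sF(N))$.

Taking $N=A_n$ shows that, for $E=\sO$, the map $\ev_{\tilde y}$ is bijective and $\HH^1(Z,\bE_n)=0$. This pair of properties is preserved by extensions.
\end{proof}

Fix a $K$-rational place $\tilde x$ over $x$. It identifies $\Pi$ with the Galois group of the maximal subextension of $\bar F/F\bar K$ which is \'etale over $X^o_{\bar K}$. The action of $G$ on $\Pi$ is then conjugation by $\cG_{\tilde x}$. Since $\rho$ sends $x$ to $x_s$, Lemma \ref{const} gives
\begin{equation}\label{triv}
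\ev_{\tilde x}:M(E)\cong E_x\ten_WA,
\end{equation}
with $\cG_{\tilde x}$ acting on the right-hand side through its action on $A$.

\begin{lemma}\label{unram}
The action of $\Delta$ on $M_n(E)$ factors through a finite continuous quotient of $\Pi$.
\end{lemma}
\begin{proof}
We first show that the kernel is open. As $M_n(E)$ is finitely generated and $Z$ is quasi-compact, it suffices to show that each element of $E_n(S)$ is fixed by an open subgroup, where $S=\sO(\Omega)$ and $\Omega$ is a basic open over a small open $U$. The stabiliser of $\Omega$ is open, and we work inside it.

Elements of $A_n(S)$ which are congruent modulo the PD-ideal have the same $p^n$th power. For $a=(a_0,a_1,\ldots)\in S^\flat$, the element $[a]\in A_n(S)$ therefore depends only on $a_n\in S/p$. Such elements generate $A_n(S)$ over $A_n$, so every element of $A_n(S)$ has open stabiliser. Next, lift $U_k$ to a scheme $\tilde U$ \'etale over $\mathbb{A}^d_{W/p^n}$, with the evident log structure. Then $z_i\mapsto[z_i^\flat]^Q$ defines a morphism of log schemes $T_n(S)\to\tilde U$ lifting $\Spec S/p\to U_k$, so
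$$
E_n(S)=E(\tilde U)\ten_{\sO(\tilde U)}A_n(S).
$$
The open subgroup fixing the $z_i^{1/p^n}$ preserves this morphism, and so acts on the second factor alone. This proves openness.

By Zariski--Nagata purity (\cite{SGA1} X \S 3), the kernel of $\Delta\to\Pi$ is topologically generated by the inertia groups of the valuations $w$ of $\bar F$ lying over prime divisors of $X^o_{\bar K}$. Compose $w$ with a $\bar K$-valued place of its residue field, centred at a closed point $y$ of the divisor. This gives a place $\tilde y$ over $y$. An element $\gamma$ of the inertia group acts trivially on the residue field of $w$, so $\tilde y\gamma=\tilde y$. Hence $\ev_{\tilde y}\circ\gamma=\ev_{\tilde y}$, and $\gamma$ acts trivially by Lemma \ref{const}.
\end{proof}

By (\ref{triv}), we now have a $p$-adically continuous representation
$$
P_E:\Pi\to\mathrm{GL}(E_x\ten_WA),
$$
which we call the monodromy of $E$.

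\begin{theorem}\label{period}
The representations $P_E$ come from a homomorphism $P:\Pi\to\pi_1^{\cris}(B)$. There is a Galois and Frobenius equivariant morphism of Lie algebras over $B$,
$$
\alpha:\cL^{\et}\ten_{\Q_p}B\to\cL^{\cris}\ten_{K_0}B,\qquad\log\gamma\mapsto\log P(\gamma).
$$
\end{theorem}
\begin{proof}
The products $M(E)\ten M(E')\to M(E\ten E')$ commute with $\cG$ and with $\ev_{\tilde x}$. So $P_E(\gamma)$ is natural in $E$, compatible with tensor products, and trivial for $E=\sO$. This defines $P(\gamma)$.

Choose $E$ giving a faithful representation of $\exp(\cL_m^{\cris})$, and finitely many topological generators $\gamma_i$ of $\Pi$. The $P_E(\gamma_i)$ are simultaneously unitriangular, so they generate a finite $\Z_p$-algebra. This is compact, so it contains $P_E(\Pi)$ and carries its own $p$-adic topology. The elements $\log P(\gamma)$ therefore generate a finite-dimensional $\Q_p$-Lie algebra $\g\subset\cL^{\cris}_m\ten B$, and $\Pi\to\exp(\g)$ is continuous. The universal property of $\cL^{\et}$ now gives $\alpha$, compatibly in $m$.

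Equivariance can be checked on the generators $\log\gamma$. For $g\in\cG_{\tilde x}$, (\ref{triv}) gives $P_E(g\gamma g^{-1})=g(P_E(\gamma))$, so $\alpha$ commutes with $G$. The Frobenius lifts on the $T_n(S)$ give a $\cG$-equivariant map $M(E)\to M(\Fr^*E)$, which under (\ref{triv}) is $e\ten a\mapsto\sigma^*e\ten\phi(a)$. Thus $P_{\Fr^*E}(\gamma)=\phi(P_E(\gamma))$ as matrices. This says that $\phi\ten\phi$ fixes $\log P(\gamma)$, so $\alpha$ commutes with Frobenius.
\end{proof}

\subsection{Crystals with trivial monodromy}

We first extend (c) from fields to rings. Analogous statements are well known in relative $p$-adic Hodge theory.

\begin{lemma}\label{inv}
Let $U=\Spec R$ be a small open meeting $X_k$, with preimage $Z_U\subset Z$, and let $\cR=\varprojlim\HH^0(Z_U,\sO/p^n)$. Then $\cR^{\cG}$ is the $p$-adic completion $\hat R$.
\end{lemma}
\begin{proof}
Let $\xi\in Z_U$ extend the discrete valuation ring $R_{(\varpi)}$. Taking germs at $\xi$ shows that $\hat R\to\cR$ is injective. The ring $\cR$ is torsion-free, and $\varpi\cR$ is the kernel of $\cR\to\HH^0(Z_U,\sO/\varpi)$. By successive approximation, it suffices to show that the image $\bar a\in\HH^0(Z_U,\sO/\varpi)$ of any $a\in\cR^{\cG}$ comes from $R$.

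The section $\bar a$ comes from $\HH^0(Y,\sO/\varpi)$, for some normal model $Y$ proper over $U$. This is a finite $R$-module, so $\bar a$ is integral over $R$. By (c), the germ of $a$ at $\xi$ lies in the completion of $R_{(\varpi)}$. The germ of $\bar a$ thus lies in the fraction field of $R/\varpi$, and hence in the normal ring $R/\varpi$ itself. Subtracting an element of $R$, we may assume that $\bar a$ vanishes at $\xi$, and so at all conjugates of $\xi$. It then vanishes at the generic point of each component of $Y_k$ dominating $U_k$. We claim that $\bar a=0$.

Suppose not. Let $v_j$ be the valuations of the components of $Y_k$, scaled so that $v_j(\varpi)=1$. Since $Y$ is normal, $\lambda=\min_jv_j(\bar a)$ is a rational number less than $1$. Choose $c\in\bar V$ of valuation $\lambda$, and replace $Y$ by its normalisation in the field obtained by adjoining $c$. By normality again, $\bar a/c$ defines a regular function $b$ on $(Y_k)_{\mathrm{red}}$. This function is non-zero, but vanishes on the dominating components.

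Let $Y\to U'\to U$ be the Stein factorisation. By going-down, every component of $U'_k$ dominates $U_k$. Hence every fibre of $Y_k\to U'_k$ meets a dominating component, and so contains a zero of $b$. These fibres are proper and connected, so $b$ vanishes everywhere. This is a contradiction.
\end{proof}

\begin{theorem}\label{faithful}
If $P_E$ is trivial, then so is the connection $\sE_K$.
\end{theorem}
\begin{proof}
Given $e\in E_x$, let $s\in M(E)$ correspond to $e\ten1$ under (\ref{triv}). It is fixed by $\cG_{\tilde x}$, and by hypothesis by $\Delta$, hence by all of $\cG$.

Over a small open $U$, the bundle $\sE$ is free, and $\theta$ sends $s$ to an invariant element of $\sE(U)\ten_R\cR$. By Lemma \ref{inv}, this lies in $\sE(U)\ten_R\hat R$. These elements glue, and by formal functions they come from a section $\tau\in\HH^0(X,\sE)$. Since $\theta$ is natural in the test ring,
$$
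\tau(y)=\theta(\ev_{\tilde y}s)
$$
for every place $\tilde y$. In particular $\tau(x)=e$, so it will suffice to prove that $\nabla\tau=0$.

Take \'etale coordinates $z_1,\ldots,z_d$ vanishing along $x$, and define $j:\mathrm{Spf}\,V\langle w_1,\ldots,w_d\rangle\to X^o$ by $z=pw$ and $j(0)=x$. Modulo $p$, this is the constant map $x$. So $j^*\sE=E_x\ten_WV\langle w\rangle$ with the trivial connection, and, compatibly, $E_n(\bar V_y)=E_x\ten_WA_n$ for every $y=j(w)$ with $w\in\bar V^d$.

For such a point, let $L=K(w)$, and choose an $L$-rational place $\tilde y$. Then $\ev_{\tilde y}s\in E_x\ten A$ is fixed by $\Gal(\bar K/L)$, so lies in $E_x\ten L_0$ by (a). Hence each coordinate $f\in V\langle w\rangle$ of $j^*\tau$, in a basis of $E_x$, takes only values unramified over $\Q_p$ on $\bar V^d$.

Such a series is constant. Otherwise, let $f_m$ be the lowest non-zero homogeneous part of $f-f(0)$, and choose $c\in V^d$ with $f_m(c)\ne0$. For all sufficiently small non-zero $\epsilon\in\bar V$,
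$$
v_p(f(\epsilon c)-f(0))=v_p(f_m(c))+m\,v_p(\epsilon).
$$
The left-hand side is an integer, whereas $v_p(\epsilon)$ can be any large rational number.

Thus $j^*\tau$ is horizontal. The Taylor series of $\nabla\tau$ at $x_\eta$ therefore vanishes, and $\nabla\tau=0$ because $X$ is integral.
\end{proof}

\subsection{Comparison of fundamental groups}

\begin{theorem}\label{main}
The map $\alpha$ is a Galois and Frobenius equivariant isomorphism
$$
\cL(\pi_1^{\et}(X^o_{\bar K},\bar x_\eta),\Q_p)\ten_{\Q_p}B_{\cris}\cong\cL(\pi_1^{\cris}(X^o_k,x_s),K_0)\ten_{K_0}B_{\cris}.
$$
\end{theorem}
\begin{proof}
Equivariance was shown in Theorem \ref{period}. Write $H=\HH^1(X^o_{\bar K},\Q_p)$. On abelianisations, the transpose of $\alpha$ is the $B$-linear extension of a $K_0$-linear map
$$
\beta:\HH^1_{\cris}\to(H\ten B)^G.
$$
Up to a power of $p$, any class in $\HH^1_{\cris}$ is that of an extension $E$ of $\sO$ by $\sO$, and $\beta$ sends it to the off-diagonal entry of $P_E$. By Theorem \ref{faithful} and Lemma \ref{dR}(1), $\beta$ is injective. Since $\dim\HH^1_{\cris}=\dim H$, it follows from (b) that $\HH^1_{\cris}\ten B\to H\ten B$ is bijective.

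So $\alpha:\cL_m^{\et}\ten B\to\cL_m^{\cris}\ten B$ is bijective on abelianisations, and is therefore surjective, the target being nilpotent. By Lemma \ref{dR}(2), both sides are free $B$-modules of the same finite rank, so it is an isomorphism.
\end{proof}

\begin{corollary}\label{iscrys}
Each $\cL^{\et}_m$ is a crystalline representation of $G$, and $(\cL_m^{\et}\ten B_{\cris})^G\cong\cL^{\cris}_m$ as Lie algebras with Frobenius.
\end{corollary}
\begin{proof}
Take $G$-invariants in Theorem \ref{main}, using (a).
\end{proof}

\begin{remark}
The isomorphism $(\phi^\nu\ten1)\circ\alpha$, which is also equivariant, depends on neither $Q=p^\nu$ nor $\tilde x$. Indeed, if $|k|=p^r$, then replacing $\nu$ by $\nu+r$ replaces $P_E$ by $P_{(\Fr^r)^*E}$, and hence $\alpha$ by $(\phi^{-r}\ten1)\circ\alpha$. Changing $\tilde x$ changes $\alpha$ by an inner automorphism of $\cL^{\cris}_m\ten B$ which commutes with $G$ and $\phi$. This descends to $\cL_m^{\cris}$ and preserves the weight grading from the proof of Theorem \ref{wgt}. Being inner, it acts trivially on $\Gr^W$, so it is the identity.
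\end{remark}

\begin{remark}
Theorem \ref{main} and Corollary \ref{iscrys} are the full statements of \cite{Pri} Corollaries 3.3 and 3.4. The cohomological methods give further information which we have not reproved: compatibility with Hodge filtrations, comparison of entire homotopy types (\cite{Pri}, \cite{Ols}), and the case of bad reduction (\cite{AIK}, \cite{DN}).
\end{remark}

\end{document}
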